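\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcL}{\mathcal L}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Contact surfaces and the number of families of nodal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irreducible nodal plane curves with given degree and number of nodes form a single family, but nodal surfaces in $\PP^3$ do not.
In this paper, we determine the order of growth of the number of families: the Severi varieties of nodal surfaces of degree $d$ have altogether $2^{\Theta(d^3)}$ irreducible components.
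The largest Zariski multiplet of nodal surfaces of degree $d$ also has $2^{\Theta(d^3)}$ members, and such a multiplet can be chosen to consist of pairwise non-homeomorphic surfaces.
\end{abstract}

\section{Introduction}

In this paper, we count the families of nodal surfaces in the complex projective space $\PP^3$.
Here a \textit{nodal surface} is a surface $X\subset\PP^3$ whose singular points are all nodes, i.e., are given by $xy+z^2=0$ in suitable local analytic coordinates.
The nodal surfaces of degree $d$ with exactly $\nu$ nodes form a locally closed subset $V(d,\nu)$ of the space of all surfaces of degree $d$, called the \textit{nodal Severi variety}.
As for plane curves (\cite{zariski,artal}), we call a finite subset of $V(d,\nu)$ a \textit{Zariski multiplet} if the pairs $(\PP^3,X)$ given by its members are pairwise non-homeomorphic.
Let $z(d)$ be the largest size of a Zariski multiplet of nodal surfaces of degree $d$, and let $c(d)$ be the total number of irreducible components of the varieties $V(d,\nu)$, $\nu\geq0$.

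The aim of this paper is to find the order of growth of $z(d)$ and $c(d)$.
We prove that
\begin{equation}\label{eq. main}
2^{\,d^3/3072-O(d^2\log d)}\ \leq\ z(d)\ \leq\ c(d)\ \leq\ \exp\bigl(8(d-1)^3\bigr).
\end{equation}
The upper bound is an application of B\'ezout's theorem.
The proof of the lower bound has two parts:
\begin{enumerate}
\item[(i)] we attach to a nodal surface a topological invariant, which is a family of at most $2^{O(d^2\log d)}$ finite sets, and
\item[(ii)] for every set $T$ of triples in $\{1,\dots,\lfloor d/8\rfloor\}$, we construct a nodal surface of degree $d$ such that $T$ can be read off from one of these finite sets.
\end{enumerate}

For plane curves, Harris proved in \cite{harris} that the irreducible nodal curves with given degree and number of nodes form an irreducible variety.
Zariski multiplets of irreducible curves therefore need worse singularities, and with these Degtyarev obtained multiplets of size exponential in the degree (\cite{degtyarev}).
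For surfaces, nodes suffice to produce special behavior.
B.~Segre found that nodes may impose dependent conditions (\cite{segre}), and Burns and Wahl gave nodal surfaces with obstructed deformations (\cite{burns-wahl}).
Catanese related even sets of nodes to contact surfaces in \cite{catanese}, and Beauville organized the even sets into a binary code in \cite{beauville}.
The problem of describing the components of $V(d,\nu)$ is studied by means of these codes in \cite{catanese-et-al}, where it is solved for quartics and partial results are obtained for quintics and sextics.
For large $d$, the classical surfaces $g^2=s_1\cdots s_m$ with general forms $g,s_1,\dots,s_m$ give one family for each partition of an even number $d$, hence only $\exp(O(\sqrt d))$ families.
We are not aware of an earlier lower bound for $c(d)$ or $z(d)$ which is even exponential in $d$.

The invariant in the part (i) is extracted from Beauville's code.
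For the part (ii), we prescribe a square root of the equation of $X$ on each member of an arrangement of smooth surfaces, and we glue these roots with the sign $-1$ along the double curves.
Gluing roots along a cycle of components, with a root of unity as the obstruction, is the technique by which Shirane computes connected numbers of reducible plane curves in \cite{shirane}.
In three-space the obstruction has a further effect: it forces a node at every point where three of the surfaces meet.
One surface of large degree can then be made to pass through an arbitrary subset of these nodes, and this provides the order $d^3$.

In Section~\ref{sec. codes}, we define the invariant and state an existence theorem for nodal surfaces with prescribed contact (Theorem~\ref{thm. contact} and Corollary~\ref{cor. label}).
These are proved in Section~\ref{sec. proofs}.
In Section~\ref{sec. multiplets}, we construct the multiplets and prove (\ref{eq. main}) (Theorem~\ref{thm. main}).
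We do not classify the components, and we make no attempt to optimize the constants in (\ref{eq. main}).

\section{Labels of nodes and contact arrangements}\label{sec. codes}

In this section, we introduce labellings of the nodes of a surface, and state the results which produce surfaces with a prescribed labelling.
A nodal surface $X$ is irreducible and normal.
We put $X^\circ:=X\setminus\Sing X$.
The germ of $X$ at a node $p$ is isomorphic to $\CC^2/\pm1$, so that its link has fundamental group $\ZZ/2\ZZ$.
Let $\gamma_p$ be a loop generating this group.

\begin{defin}\label{def. label}
The \textit{code} of a nodal surface $X$ is the subspace
\[ K(X):=\bigl\{\,(w(\gamma_p))_{p\in\Sing X}\ \big|\ w\in\HH^1(X^\circ,\FF_2)\,\bigr\}\subset\FF_2^{\Sing X}. \]
Two codes are \textit{equivalent} if some bijection between the sets of nodes carries one onto the other.
An \textit{$r$-labelling} of $X$ is a map $\lambda:\Sing X\to\FF_2^r$ each of whose $r$ coordinates belongs to $K(X)$.
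We denote by $\mcL_r(X)$ the family of the subsets $\lambda(\Sing X)\subset\FF_2^r$, where $\lambda$ runs over all $r$-labellings.
\end{defin}

The code $K(X)$ is the code of even sets of nodes of \cite{beauville}.
It is clear that $\mcL_r(X)$ depends only on the equivalence class of $K(X)$.

\begin{prop}\label{prop. inv}
Homeomorphic nodal surfaces have equivalent codes.
If $X$ has degree $d$, then $\mcL_r(X)$ has at most $2^{r(d-1)(d-2)}$ members.
\end{prop}

We next describe the arrangements which will be in contact with our surfaces.
We fix $\delta\in\{0,1\}$, which will be the parity of the degree.
If $\delta=0$, we put $h:=1$ and $H:=\emptyset$.
If $\delta=1$, we fix a plane $H$ with linear equation $h$.
In both cases we put $U:=\PP^3\setminus H$.

Let $S_a$ and $S_{a'}$ ($a=0,\dots,k$) be $2k+2$ distinct smooth surfaces with $\deg S_a=\deg S_{a'}$.
We write $I:=\{0,0',\dots,k,k'\}$ and $Y:=\sum_{i\in I}S_i$, and we let $s_i$ be a form defining $S_i$.

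\begin{defin}\label{def. admissible}
The arrangement $Y$ is \textit{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] Each point of $U$ lies on at most four of the $S_i$, and any three or fewer of those through it have linearly independent differentials there. If four of them pass through a point of $U$, then three of these are planes.
\item[(A2)] If $\delta=1$, then $s_{a'}=s_a+hq_a$ for some forms $q_a$, and $S_a$ meets $H$ transversally in a curve $D_a$. The curves $D_a$ are distinct, and no three of them have a common point. The form $q_a$ vanishes neither identically on $D_a$ nor at a point of $D_a\cap D_b$ with $b\ne a$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm. contact}
Let $Y$ be an admissible arrangement, and let $d=2n+\delta$ with $n>\deg Y$.
Then there exists a nodal surface $X$ of degree $d$, different from all $S_i$, with the following properties:
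\begin{enumerate}
\item[\rm(a)] for each $a$, the Weil divisor cut out on $X$ by $s_as_{a'}$ is divisible by $2$;
\item[\rm(b)] every point of $U$ lying on at least three of the $S_i$ is a node of $X$; and
\item[\rm(c)] no node of $X$ lies on $Y\cap H$.
\end{enumerate}
\end{thm}

For a point $p$, let $\mu_a(p)\in\{0,1,2\}$ be the number of those among $S_a,S_{a'}$ which pass through $p$.

\begin{cor}\label{cor. label}
Let $X$ be as in Theorem~\ref{thm. contact}.
For any $v_0,\dots,v_k\in\FF_2^r$, the map $p\mapsto\sum_{a=0}^k\mu_a(p)v_a$ is an $r$-labelling of $X$.
\end{cor}

\begin{rem}
For $\delta=0$, the equation $F$ of $X$ will restrict to a square $g_i^2$ on each $S_i$, with $g_i=-g_j$ on $S_i\cap S_j$.
Hence the preimage of $(S_i\cup S_j\cup S_l)\setminus X$ in the double cover of $\PP^3$ branched along $X$ is connected, i.e., the connected number in the sense of \cite{shirane} is $1$.
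For the surfaces $g^2=s_1\cdots s_m$, the corresponding number is $2$.
The plane $H$ and the condition (A2) are needed only because a form of odd degree cannot restrict to a square on a plane.
\end{rem}

\section{Proofs}\label{sec. proofs}

In this section, we prove the three statements of Section~\ref{sec. codes}.
We begin with the invariant.

\begin{proof}[Proof of Proposition~\ref{prop. inv}]
Since the link of a node has non-zero first homology, the nodes are exactly the points where $X$ is not a topological manifold.
Moreover, $w(\gamma_p)=0$ if and only if $w$ vanishes on some punctured neighborhood of $p$.
This proves the first assertion.

Let $C$ be a general plane section of $X$.
It is a smooth curve of genus $(d-1)(d-2)/2$ contained in $X^\circ$.
A non-zero class $w\in\HH^1(X^\circ,\FF_2)$ defines a connected \'etale double cover of $X^\circ$, which extends to a finite morphism $Z\to X$ from a normal irreducible projective surface.
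The preimage of $C$ is an ample divisor on $Z$, so that it is connected by \cite[III, Corollary~7.9]{hartshorne}.
Thus $w|_C\ne0$.
It follows that
\[ \dim K(X)\leq\dim\HH^1(C,\FF_2)=(d-1)(d-2), \]
and so $X$ has at most $2^{r(d-1)(d-2)}$ $r$-labellings.
\end{proof}

We now construct the surface.

\begin{proof}[Proof of Theorem~\ref{thm. contact}]
Put $e:=\deg Y$.
For $J\subset I$, put $P_J:=\prod_{l\notin J}s_l$; we write $P_i,P_{ij},\dots$ for $P_{\{i\}},P_{\{i,j\}},\dots$.
For $i\ne j$, the intersection $C_{ij}:=S_i\cap S_j\cap U$ is a smooth curve, possibly empty.
Let $\Delta$ be the finite set of points of $U$ lying on at least three of the $S_i$.

Let $W$ be the vector space of tuples $(g_i)_{i\in I}$ of forms of degree $n$ such that
\begin{equation}\label{eq. sign}
g_i+g_j=0\ \text{ on }C_{ij}\qquad\text{for all }i\ne j.
\end{equation}
If $p\in\Delta$ lies on $S_i,S_j,S_l$, then $g_i=-g_j=g_l=-g_i$ at $p$, and hence $g_i(p)=0$.

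We list some elements of $W$.
In each case the entries which are not mentioned are zero, and $u$ is an arbitrary form of the degree that makes the entries have degree $n$.
This degree is positive since $n>e$.
\begin{enumerate}
\item[(w1)] $g_i=uP_i$.
\item[(w2)] $g_i=-g_j=uP_{ij}$.
\item[(w3)] Suppose that $p\in U$ lies on four of the surfaces.
Call them $S_1,\dots,S_4$ for the moment, with $S_1,S_2,S_3$ planes.
The homogeneous ideal of $p$ is $(s_1,s_2,s_3)$, so that we can write
\[ y_1+y_2+y_3+y_4=0,\qquad y_4=s_4,\quad y_l=b_ls_l\ \ (l=1,2,3) \]
with forms $b_l$.
By (A1) we have $b_l(p)\ne0$.
Put
\[ g_1=-g_2=uP_{1234}\,(y_3-y_4),\qquad g_3=-g_4=uP_{1234}\,(y_1-y_2). \]
\item[(w4)] For $\delta=1$ and one index $i\in\{a,a'\}$: $g_i=uq_aP_{aa'}$.
\item[(w5)] For $\delta=1$ and $a\ne b$: $g_a=g_{a'}=-g_b=-g_{b'}=uq_aq_bP_{aa'bb'}$.
\end{enumerate}
In each case, the factor $P_J$ ensures (\ref{eq. sign}) for all pairs not contained in $J$.
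For (w4) and (w5), note that $q_a$ vanishes on $C_{aa'}$.
For (w3), on $C_{13}$ we have $y_1=y_3=0$, and so $(y_3-y_4)+(y_1-y_2)=-(y_2+y_4)=0$.
The pairs $14$, $23$, $24$ are checked in the same way, and the pairs $12$, $34$ are trivial.

\begin{claim}\label{claim. general}
A general element $(g_i)$ of $W$ has the following properties.
\begin{enumerate}
\item[\rm(G1)] For $i\ne j$, the restriction of $g_i$ to $C_{ij}$ has only simple zeros.
\item[\rm(G2)] On $S_i^\circ:=(S_i\cap U)\setminus\bigcup_{j\ne i}S_j$, the zero scheme $\Gamma_i$ of $g_i$ is a smooth curve.
\item[\rm(G3)] If $\delta=1$, then $g_a$ and $g_{a'}$ have no common zero on $D_a$.
\end{enumerate}
\end{claim}

\begin{proof}
By (w1), the forms $g_i$ arising from $W$ have no common zero on $S_i^\circ$, and by (w2) they have none on $C_{ij}\setminus\Delta$.
Bertini's theorem gives (G2), and it gives (G1) away from $\Delta$.

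Let $p\in C_{ij}\cap\Delta$.
Since $g_i(p)=0$ always holds, the simplicity of this zero is the non-vanishing of a linear functional on $W$.
So it suffices to find one element of $W$ for which the zero is simple.
If $p$ lies on exactly three surfaces, we take (w2) with $u(p)\ne0$.
If $p$ lies on four, we take (w3) with $u(p)\ne0$.
Indeed, on each of the six curves $C_{ij}$ through $p$, the entry $g_i$ is then a unit times $y_l$ for some $l\notin\{i,j\}$, and $y_l$ is a local parameter on $C_{ij}$ by (A1).
This proves (G1).

Suppose $\delta=1$.
At a point of $D_a\cap D_b$, an element (w5) has $g_a\ne0$.
At a zero of $q_a$ on $D_a$, the element (w2) for the pair $a,a'$ has $g_a\ne0$.
There are only finitely many points of these two kinds.
At every other point $p$ of $D_a$, the map $W\to\CC^2$, $(g_i)\mapsto(g_a(p),g_{a'}(p))$, is surjective by (w4).
As $D_a$ is a curve, (G3) follows by counting dimensions.
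\end{proof}

We fix a general element $(g_i)$ of $W$.

\begin{claim}\label{claim. glue}
There exists a form $F_0$ of degree $d$ with $F_0\equiv hg_i^2\pmod{s_i}$ for all $i\in I$.
\end{claim}

\begin{proof}
Outside a finite set $B$, the surface $Y$ is locally either smooth or the union of two transversal smooth surfaces $S_i$ and $S_j$.
On $U$ this follows from (A1).
On $H$ it follows from (A2), because $S_a$ and $S_{a'}$ are transversal at the points of $D_a$ where $q_a\ne0$.
The sections $hg_i^2$ and $hg_j^2$ agree on $S_i\cap S_j$: on $U$ by (\ref{eq. sign}), and on $H$ because both vanish.
Hence they glue to a section of $\mcO_Y(d)$ over $Y\setminus B$.
Since $Y$ is a Cohen--Macaulay surface, this section extends over $B$.
It lifts to $\PP^3$ since $\HH^1(\PP^3,\mcO(d-e))=0$.
\end{proof}

Let $R$ be a general form of degree $d-e$, and let $X$ be the surface defined by
\[ F:=F_0+R\prod_{i\in I}s_i. \]

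\begin{claim}\label{claim. nodal}
The surface $X$ is nodal, and it satisfies {\rm(b)} and {\rm(c)}.
\end{claim}

\begin{proof}
The linear system spanned by $F_0$ and the multiples of $\prod s_i$ has its base locus in $Y$.
By Bertini's theorem, $X$ is smooth outside $Y$.

Let $p\in Y\cap H$, say $p\in D_a$.
By (G3), we have $g_i(p)\ne0$ for some $i\in\{a,a'\}$.
The surface $S_i$ is transversal to $H$, and $F|_{S_i}=hg_i^2$.
So $dF(p)\ne0$, which proves (c).

Let now $p\in Y\cap U$.
We dehomogenize by a linear form which does not vanish at $p$, taking $h$ if $\delta=1$.
Thus $F\equiv g_i^2\pmod{s_i}$ near $p$.
There are three cases.

\smallskip
\textit{Case 1: $p$ lies on exactly one surface $S_i$.}
Write $F_0=hg_i^2+s_i\rho_0$ and $\rho:=\rho_0+RP_i$.
Since $P_i$ has no zero on $\Gamma_i$ and $R$ is general, $\rho|_{\Gamma_i}$ has only simple zeros by Bertini's theorem.
Near $p$ we have $F=g_i^2+s_i\rho$, so that $p$ is a singular point of $X$ only if $g_i(p)=\rho(p)=0$.
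In that case $s_i,g_i,\rho$ are local coordinates by (G2), and $p$ is a node.

\smallskip
\textit{Case 2: $p$ lies on exactly two surfaces $S_i,S_j$.}
If $p\in X$, then $p$ is one of the finitely many zeros of $g_i$ on $C_{ij}$, and these do not depend on $R$.
By (\ref{eq. sign}), we can write $g_i+g_j=As_i+A's_j$ near $p$.
The function $g:=g_i-As_i=-g_j+A's_j$ satisfies $F_0-g^2=s_is_j\rho_0$ for some local function $\rho_0$.
Hence
\[ F=g^2+s_is_j(\rho_0+RP_{ij}). \]
The last factor is a unit at $p$ since $R$ is general, and $s_i,s_j,g$ are local coordinates by (G1).
So $p$ is a node.

\smallskip
\textit{Case 3: $p\in\Delta$.}
Choose three of the surfaces through $p$, and use their equations as local coordinates $x,y,z$.
By (\ref{eq. sign}), the corresponding functions $g_i$ have linear parts
\[ c_2y+c_3z\ \text{ on }x=0,\qquad c_1x-c_3z\ \text{ on }y=0,\qquad -c_1x-c_2y\ \text{ on }z=0 \]
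for some constants $c_1,c_2,c_3$, which are non-zero by (G1).
The restrictions of $F$ to these three surfaces are the squares of these functions.
Therefore $F$ vanishes to order two at $p$, with quadratic part
\[ c_1^2x^2+c_2^2y^2+c_3^2z^2+2c_1c_2\,xy+2c_2c_3\,yz-2c_1c_3\,xz. \]
The symmetric matrix of this quadratic form has determinant $-4c_1^2c_2^2c_3^2\ne0$.
So $p$ is a node, which also proves (b).
\end{proof}

It remains to check (a).
By (G2), $F$ does not vanish identically on any $S_i$.
The Weil divisor of $s_i$ on $X$ is the intersection cycle $X\cdot S_i$, which is also the divisor of $hg_i^2$ on $S_i$.
For $i\in\{a,a'\}$, this cycle is even if $\delta=0$, and is the sum of $D_a$ and an even cycle if $\delta=1$.
In both cases $X\cdot(S_a+S_{a'})$ is even.
\end{proof}

Finally, we compute the labels.

\begin{proof}[Proof of Corollary~\ref{cor. label}]
Since $K(X)$ is a vector space, it suffices to show that $(\mu_a(p)\bmod2)_p$ belongs to $K(X)$ for each $a$.
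Let $\ell$ be a general linear form, and put $f:=s_as_{a'}/\ell^{2\deg s_a}$.
By (a), the divisor of $f$ on $X$ is even.
Hence $\sqrt f$ defines an \'etale double cover of $X^\circ$, that is, a class $w\in\HH^1(X^\circ,\FF_2)$.

Let $p$ be a node, and identify $(X,p)$ with $\CC^2/\pm1$.
The cotangent space of $X$ at $p$ equals that of $\PP^3$, and it is identified with the space of quadratic forms on $\CC^2$.
So a local equation of a smooth surface through $p$ pulls back to a function of order exactly $2$ on $\CC^2$.
Thus $f$ pulls back to a function of order $2\mu_a(p)$ with even divisor, which is the square of a function $\varphi$ of order $\mu_a(p)$.
We have $\varphi(-\xi)=\pm\varphi(\xi)$ for $\xi\in\CC^2$ near the origin, and the terms of lowest order show that the sign is $(-1)^{\mu_a(p)}$.
This sign is the monodromy of $\sqrt f$ along $\gamma_p$.
Therefore $w(\gamma_p)=\mu_a(p)\bmod2$.
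\end{proof}

\section{Zariski multiplets of nodal surfaces}\label{sec. multiplets}

In this section, we apply Theorem~\ref{thm. contact} to $2k$ planes and two surfaces of degree $k-2$.
Let $d\geq32$, let $\delta\in\{0,1\}$ be the parity of $d$, and put $k:=\lfloor d/8\rfloor$.

Choose general linear forms $s_1,\dots,s_k$.
If $\delta=0$, choose further general linear forms $s_{1'},\dots,s_{k'}$.
If $\delta=1$, put $s_{a'}:=s_a+h$.
In both cases, the $2k$ planes form a normal crossing divisor on $U$.
A \textit{triple} is a subset $t\subset\{1,\dots,k\}$ with three elements.
It determines a point $p_t:=\bigcap_{a\in t}S_a$ of $U$.

\begin{lem}\label{lem. arrangement}
For every set $T$ of triples, there exist smooth surfaces $S_0,S_{0'}$ of degree $k-2$ which form an admissible arrangement $Y_T$ together with the $2k$ planes, and which have the following property.
Among the points of $U$ lying on three of the planes, $S_0$ contains exactly the points $p_t$ with $t\in T$, and $S_{0'}$ contains none.
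\end{lem}

\begin{proof}
For $J\subset\{1,\dots,k\}$, let $Q_J$ be the product of the $s_a$ with $a\in\{1,\dots,k\}\setminus J$.
Consider the linear system of degree $k-2$ spanned by the forms $Q_J$ with $|J|=2$ and the forms $\ell Q_t$ with $t\notin T$ and $\ell$ linear.
The common zeros of the former are exactly the points $p_t$, and their differentials span the cotangent space at each $p_t$.
The form $Q_t$ vanishes at all these points except $p_t$.
Hence the base scheme of the system is the reduced set $\{p_t\mid t\in T\}$.

Let $S_0$ be a general member.
At each base point it is smooth with a general tangent plane.
Elsewhere, by Bertini's theorem, it is smooth and transversal to all strata of the arrangement formed by the planes and $H$.
In particular, it avoids the other points of $U$ lying on three planes.

If $\delta=0$, let $S_{0'}$ be a general surface of degree $k-2$.
If $\delta=1$, put $s_{0'}:=s_0+hq_0$ with a general form $q_0$ of degree $k-3$.
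In both cases $S_{0'}$ moves in a linear system without base points on $U$.
So on $U$ it is smooth and transversal to all strata of the arrangement formed by $S_0$ and the planes.
This gives (A1) and the last assertion.
If $\delta=1$, then $S_{0'}$ is also smooth along $H$, since it cuts out the smooth curve $D_0$ on $H$.
The curves $D_1,\dots,D_k$ are general lines, $D_0$ is transversal to their union, $q_a=1$ for $a\geq1$, and $q_0$ is general.
This gives (A2).
\end{proof}

We have $\deg Y_T=4k-4<\lfloor d/2\rfloor$.
Hence Theorem~\ref{thm. contact} provides a nodal surface $X_T$ of degree $d$ for every $T$.

To recover $T$, we use short labels.
Put $r:=\lfloor5\log_2k\rfloor+2$, so that $2^{r-1}>k^5$.
Fix a hyperplane $E\subset\FF_2^r$ and a vector $v_0\notin E$.
As in the Gilbert--Varshamov construction, choose $v_1,\dots,v_k\in E$ successively so that none of them is a sum of at most five of its predecessors, the empty sum included.
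This is possible because there are at most $k^5$ such sums.
Then any six or fewer of $v_1,\dots,v_k$ are linearly independent.
These vectors do not depend on $T$.
Let $\Lambda_T\in\mcL_r(X_T)$ be the image of the labelling in Corollary~\ref{cor. label}.

\begin{prop}\label{prop. recover}
A triple $t$ belongs to $T$ if and only if $v_0+\sum_{a\in t}v_a\in\Lambda_T$.
In particular, the map $T\mapsto\Lambda_T$ is injective.
\end{prop}

\begin{proof}
If $t\in T$, then $p_t$ is a node by (b).
It lies on $S_0$, on the $S_a$ with $a\in t$, and on no other member of $Y_T$.
So it has the required label.

Conversely, let $p$ be a node with this label.
Then $\mu_0(p)$ is odd, and so $p\in S_0\cup S_{0'}$.
By (c), $p$ lies in $U$, and hence on at most three of the planes.
Thus $\sum_{a\geq1}\mu_a(p)v_a$ is a sum of at most three of the $v_a$.
It is equal to $\sum_{a\in t}v_a$, and the independence of any six of the $v_a$ shows that $p$ lies on exactly one of $S_a,S_{a'}$ for each $a\in t$.
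By Lemma~\ref{lem. arrangement}, we obtain $p=p_t$ and $t\in T$.
\end{proof}

For the bound in the opposite direction, we use the refined form of B\'ezout's theorem (cf.\ \cite[\S12.3]{fulton}), together with the fact that the nodes can be ordered in $\nu!$ ways.

\begin{prop}\label{prop. upper}
The variety $V(d,\nu)$ has at most $\bigl(8(d-1)^3\bigr)^\nu/\nu!$ irreducible components.
The homeomorphism type of $(\PP^3,X)$ is constant on each of them.
\end{prop}

\begin{proof}
Let $\PP^M$ be the space of surfaces of degree $d$.
Put $\Pi:=\PP^M\times(\PP^3)^\nu$, and let $\zeta,\eta_1,\dots,\eta_\nu$ be the hyperplane classes of the factors.
Let $\Omega\subset\Pi$ be the set of $(F,p_1,\dots,p_\nu)$ such that all four partial derivatives of $F$ vanish at every $p_i$.
It is the intersection of $4\nu$ divisors, four in each class $\zeta+(d-1)\eta_i$.

Let $\Omega^\circ\subset\Omega$ be the subset where $F\in V(d,\nu)$ and the $p_i$ are distinct.
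A small deformation of a nodal surface has at most one singular point near each node, this point is again a node, and there are no other singular points.
Hence $\Omega^\circ$ is open in $\Omega$.
All fibers of the projection $\Omega^\circ\to V(d,\nu)$ consist of $\nu!$ points.
So over a component of $V(d,\nu)$ of dimension $m$, there lie $m$-dimensional components $Z$ of $\Omega$ with $\sum_Z\int_Z\zeta^m\geq\nu!$.
Put $\theta:=1+\zeta+\dots+\zeta^M$.
Then $\nu!$ times the number of components of $V(d,\nu)$ is at most $\sum_Z\int_Z\theta$, where $Z$ now runs over all components of $\Omega$.

Let $Z\subset\Pi$ be any subvariety, $D$ an effective divisor on $\Pi$, and $\psi$ a polynomial in $\zeta,\eta_1,\dots,\eta_\nu$ with non-negative coefficients.
Then
\[ \sum_{Z'}\int_{Z'}\psi\ \leq\ \int_Z(1+D)\psi, \]
where $Z'$ runs over the irreducible components of $Z\cap D$.
Indeed, either $Z\subset D$, or $D\cdot Z$ is an effective cycle containing every $Z'$.
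Applying this inequality $4\nu$ times, we obtain
\[ \sum_Z\int_Z\theta\ \leq\ \int_\Pi\theta\prod_{i=1}^\nu\bigl(1+\zeta+(d-1)\eta_i\bigr)^4
=\bigl(4(d-1)^3\bigr)^\nu\int_{\PP^M}\theta\,(1+\zeta)^\nu. \]
The last integral is at most $2^\nu$, which proves the first assertion.

Along a holomorphic arc in $V(d,\nu)$, the nodes move holomorphically, and near each of them the family is a product by the Morse lemma with parameters.
By Thom's first isotopy lemma, the pairs $(\PP^3,X)$ form a locally trivial family over the arc.
Any two points of an irreducible variety are joined by a chain of such arcs, and the second assertion follows.
\end{proof}

We can now determine the order of growth.

\begin{thm}\label{thm. main}
Let $d\geq32$, $k=\lfloor d/8\rfloor$ and $r=\lfloor5\log_2k\rfloor+2$.
For some $\nu$, the variety $V(d,\nu)$ contains at least
\[ d^{-3}\cdot2^{\binom k3-r(d-1)(d-2)} \]
surfaces with pairwise inequivalent codes.
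These surfaces are pairwise non-homeomorphic, and they form a Zariski multiplet.
Moreover,
\[ 2^{\,d^3/3072-O(d^2\log d)}\ \leq\ z(d)\ \leq\ c(d)\ \leq\ \exp\bigl(8(d-1)^3\bigr). \]
\end{thm}

\begin{proof}
There are $2^{\binom k3}$ sets $T$ of triples.
If $X_T$ and $X_{T'}$ have equivalent codes, then $\Lambda_{T'}\in\mcL_r(X_T)$.
By Propositions~\ref{prop. inv} and~\ref{prop. recover}, for a given $T$ this happens for at most $2^{r(d-1)(d-2)}$ sets $T'$.
So the surfaces $X_T$ have at least $2^{\binom k3-r(d-1)(d-2)}$ inequivalent codes.

The nodes of a nodal surface of degree $d$ lie in the finite intersection of three general polar surfaces, so that there are at most $(d-1)^3$ of them.
Thus $\nu$ takes at most $d^3$ values, and one of these values gives the stated number of surfaces.
They are pairwise non-homeomorphic by Proposition~\ref{prop. inv}.

Since $\binom k3=d^3/3072+O(d^2)$ and $r=O(\log d)$, we obtain the first inequality.
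The other two follow from Proposition~\ref{prop. upper}, the last one by summing over $\nu$.
\end{proof}

\end{document}
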